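\documentstyle[12pt,amssymb]{article}
\newcommand{\ab}{\bar\alpha}
\newcommand{\zb}{\bar z}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cW}{{\cal W}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sloppy

\begin{center}
{\LARGE\bf The Structure of Virtual Photons at Large $x$\\[2mm]
for Arbitrary $P^2/Q^2$}\\[12mm]
{\bf Abstract}\\[1mm]
\begin{minipage}[t]{140mm}
The ${\cal O}(\alpha_s)$ corrections to the box
$\gamma^*(Q^2)\gamma(P^2)\to q\bar q$ are derived in closed form near the
kinematical endpoint in $x$, with the exact dependence on $P^2/Q^2$.
In this region the structure functions factorize into two-photon
coefficient functions and a vacuum spectral density, which allows the
endpoint logarithms to be resummed. The results connect the parton
description of a virtual photon with the case of equal virtualities, and
show at which $P^2/Q^2$ the former ceases to be accurate.
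\end{minipage}\\[5mm]
\rule{160mm}{0.4mm}
\end{center}

\section{Introduction}

A photon of virtuality $P^2$, probed at a scale $Q^2$, has a calculable
parton content if $\Lambda_{QCD}^2\ll P^2\ll Q^2$ \cite{uw}. The models in
use \cite{models} build on this observation. They sum the logarithms of
$Q^2/P^2$ and neglect powers of $P^2/Q^2$. The fixed order box \cite{budnev}
keeps all powers and sums nothing. In his review of the subject, Stratmann
\cite{stratmann} stressed that the boundary between the two descriptions
cannot be located without the QCD corrections to the full box.

Since then the leading power in $P^2/Q^2$ has been computed to NNLO
\cite{usu}, and target mass corrections have been added \cite{ksuu}. The
authors of \cite{ksuu} find that their $F_2$ blows up near the endpoint in
$x$ already for $P^2/Q^2=0.1$, and they leave the remaining power
corrections open. The ${\cal O}(\alpha_s)$ cross section for general
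virtualities has been obtained by Monte Carlo integration \cite{cddft}, and
the correlator of four currents is known to this order in position space
\cite{chsy}. To our knowledge there is no analytic ${\cal O}(\alpha_s)$
result for the structure functions at finite $P^2/Q^2$.

We give such a result for the endpoint region, where the hadronic mass $W$
is small compared with $Q$. It covers all eight structure functions at
leading power in $W^2/Q^2$ and contains all powers of $P^2/Q^2$. We do not
obtain the corrections at general $W$.

Three existing tools are used. The light-cone expansion of two-photon
amplitudes at small $W$ is due to \cite{gda}; its connection with the
inclusive lowest order box was discussed in \cite{dgp}. Conformal symmetry
fixes its coefficients from deep-inelastic scattering (DIS)
\cite{mueller,mmp,bjmm}. Correlators of two light-ray operators are familiar
from QCD sum rules \cite{bb,mv}, and it is remarked in \cite{mv} that they
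arise when a box diagram is factorized. New here are their combination for
the inclusive cross section beyond lowest order, the summation over all
spins, and the resummation.

The framework and the results are presented in Sec.~2. The spectral density
is derived in Sec.~3, and the spins are summed in Sec.~4. In Sec.~5 we
compare with known limits and with the parton description. Sec.~6 deals
with $e^+e^-$ experiments.

\section{Theoretical framework: definitions, factorization, results}

Let $q^2=-Q^2$, $p^2=-P^2$, $K=p+q$, $W^2=K^2$ and $x=Q^2/(2p\cdot q)$. Then
$W^2/Q^2=1/x-1/x_{max}$ with $x_{max}=(1+P^2/Q^2)^{-1}$. We take
$W^2/Q^2\to0$ at fixed $r=P^2/Q^2\in(0,1)$, with massless quarks, and define
\begin{equation}
L=\ln\frac{Q^2}{P^2},\quad a=\frac{1+r}{1-r}=\coth\frac L2,\quad
\kappa=a^2-1,\quad \cL=\ln\frac{W^2}{\sqrt{P^2Q^2}},\quad
\ab=\frac{C_F\alpha_s}{4\pi}.
\end{equation}
Note that $da/dL=-\kappa/2$ and $d\kappa/dL=-a\kappa$. We also write
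$\zb=1-z$, $\lambda_n=n(n+1)$, $S_k(n)=\sum_{j=1}^nj^{-k}$ and
$\zeta_2=\pi^2/6$. The argument of $S_k$ is $n$ unless shown.

The eight structure functions are the independent components of
\cite{budnev}
\begin{equation}
\cW_{h_1'h_2',h_1h_2}=\frac12\sum_X(2\pi)^4\delta^4(K-p_X)\,
M^*_{h_1'h_2'}M_{h_1h_2},
\end{equation}
where $M$ is the amplitude for $\gamma^*\gamma^*\to X$, and $++$ has zero
total helicity.

For $W^2\ll Q^2$ each amplitude is given by the light-cone expansion
\cite{gda}. Up to power corrections,
\begin{equation}\label{ope}
M_{\pm\pm}=8\pi\alpha\sum_{i}\sum_{n\ge1}(\pm1)^n\,
C^i_n(P^2,Q^2,\mu)\,\langle X|O^i_n(\mu)|0\rangle .
\end{equation}
Here $O^i_n$ is the twist-two operator of spin $n$, of vector type for even
$n$ and of axial type for odd $n$. The index $i$ labels quark flavors and
the gluon. All Lorentz indices are contracted with a light-like vector
$\hat n$, with $\hat n\cdot K=1$. The quark operators have tree level matrix
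elements $2\sqrt{z\zb}\,f_n(z)$, where $z$ is the quark momentum fraction
and $f_n=C^{3/2}_{n-1}(2z-1)$.

The coefficients in (\ref{ope}) do not depend on $X$. The sum over final
states can therefore be carried out, and to all orders in $\alpha_s$
\begin{eqnarray}
\cW_{++,\pm\pm}&=&32\pi N_c\alpha^2\sum_{i,j}\sum_{n,m}(\pm1)^n\,
C^i_nC^j_m\,\rho^{ij}_{nm}(W^2,\mu),\label{fact}\\
\rho^{ij}_{nm}&=&\frac{\pi}{N_c}\sum_X(2\pi)^4\delta^4(K-p_X)\,
\langle0|O^{i\dagger}_n|X\rangle\langle X|O^j_m|0\rangle .\label{rho}
\end{eqnarray}
By parity, $\rho_{nm}$ vanishes for odd $n-m$. It depends on neither
virtuality. Contact terms do not contribute to a spectral density, so each
index of $\rho$ obeys the homogeneous evolution equation of its operator.

The amplitude $M_{00}$ has an expansion like (\ref{ope}) which starts at
${\cal O}(\alpha_s)$. So does $M_{+-}$, with gluon operators of helicity
two. Amplitudes with one longitudinal photon are power suppressed. Hence
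only three components survive at leading power through ${\cal O}(\alpha_s)$:
\begin{equation}\label{Gdef}
(\cW_{++,++},\;\cW_{++,--},\;\cW_{++,00})=
{\cal N}\,(G_0,\;G_\tau,\;G_{TL}),\qquad
{\cal N}=8\pi N_c\alpha^2\sum_qe_q^4 .
\end{equation}
The sign of $G_{TL}$ depends on the phases of the longitudinal polarization
vectors, which we choose such that it is positive.

At tree level the quark coefficients are $e_q^2$ times those in the
expansion
\begin{equation}
\frac1{a+1-2z}=\sum_{n\ge1}\frac{2n+1}{\lambda_n}\,v_n\,f_n(z),\qquad
u_\nu={\sf Q}_\nu(a),\quad v_\nu=-\kappa\,{\sf Q}'_\nu(a),
\end{equation}
where ${\sf Q}_\nu$ is the Legendre function of the second kind. Since
$a>1$, the $v_n$ decrease geometrically and all sums below converge. The
tree level density is
\begin{equation}
\rho_{nm}=\langle f_n,f_m\rangle\equiv\int_0^1dz\,z\zb\,f_nf_m
=\frac{\lambda_n\,\delta_{nm}}{4(2n+1)} .
\end{equation}
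With $T_n=(2n+1)v_n^2/\lambda_n$ this gives the endpoint values of the
lowest order box,
\begin{equation}\label{born}
G_0^{(0)}=\sum_nT_n=aL-2,\qquad
G_\tau^{(0)}=\sum_n(-1)^nT_n=\frac{\kappa L}{2a}-1,\qquad G^{(0)}_{TL}=0 .
\end{equation}
For $r\to0$ one has $F_2/x=N_c\sum_qe_q^4(\alpha/\pi)\,G_0$, and
$G_0^{(0)}\to L-2$ agrees with Eq.~(3) of \cite{stratmann} at $x=1$.

We now write $G=G^{(0)}+\ab\,G^{(1)}+{\cal O}(\alpha_s^2)$. Our main result
is
\begin{eqnarray}
G_0^{(1)}&=&\left[(1+a^2)L^2-10aL+16\right]\cL
+\left[5a-(1+a^2)L\right]I_c\nonumber\\
&&+\,2aI_t+(2+a^2)L^2-15aL+14,\label{res0}\\[2mm]
G_\tau^{(1)}&=&\left[\kappa L^2+2-\frac\kappa a(2I_t+3L)\right]\cL
+\frac\kappa a\left[J+\frac{L^3}6+\frac32(I_c-I_t)-2L\right]\nonumber\\
&&-\,\kappa LI_c+\kappa L^2-aL+4,\label{restau}\\[2mm]
G_{TL}^{(1)}&=&\sqrt\kappa\,\left(aL^2-2L-I_t\right).\label{resL}
\end{eqnarray}
The functions appearing here are
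\begin{eqnarray}
I_c&=&\int_0^L\!dt\;t\coth\frac t2
=\frac{L^2}2+2L\ln(1-r)-2{\rm Li}_2(r)+2\zeta_2,\nonumber\\
I_t&=&\int_0^L\!dt\;t\tanh\frac t2
=\frac{L^2}2+2L\ln(1+r)-2{\rm Li}_2(-r)-\zeta_2,\\
J&=&\int_0^L\!dt\left[I_t(t)\coth\frac t2+I_c(t)\tanh\frac t2\right].
\nonumber
\end{eqnarray}
The last is a combination of harmonic polylogarithms of weight three in $r$.
All three are odd in $L$, so that $G_0$ and $G_\tau$ are symmetric under
$P^2\leftrightarrow Q^2$.

The logarithm $\cL$ is large at the endpoint even when $P^2\sim Q^2$. To
resum it, evaluate the coefficients in (\ref{fact}) at $\mu^2=Q^2$ and the
density at $\mu^2=W^2$. Let $dO_n/d\ln\mu=-(\alpha_s/4\pi)\hat\gamma_nO_n$
be the one-loop singlet evolution, unpolarized for even $n$ and polarized
for odd $n$. Its $qq$ entry, which also governs the non-singlet operators,
is $C_F\gamma_n$ with
\begin{equation}
\gamma_n=8S_1-6-4/\lambda_n .
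\end{equation}
The evolution between the two scales is
$E_n=\eta^{\hat\gamma_n/2\beta_0}$, where
$\eta=\alpha_s(Q^2)/\alpha_s(W^2)$ and $\beta_0=11-2n_f/3$.

The matrix $\hat\gamma_n\rho_{nn}$ is symmetric at lowest order, because
both off-diagonal entries are given by the same partial wave of the tree
amplitude $q\bar q\leftrightarrow gg$. Therefore
$E_n\rho_{nn}E_n^T=E_n^2\rho_{nn}$, and the leading logarithms at fixed $r$
sum to
\begin{equation}\label{LL}
G_{0,\tau}^{LL}=\sum_{n\ge1}(\pm1)^nT_n\left\{(1-\varrho)\,
\eta^{C_F\gamma_n/\beta_0}
+\varrho\left[\eta^{\hat\gamma_n/\beta_0}\right]_{qq}\right\},\qquad
\varrho=\frac{(\sum_qe_q^2)^2}{n_f\sum_qe_q^4},
\end{equation}
with the upper sign for $G_0$. Eq.~(\ref{LL}) is matched to fixed order by
adding the terms of (\ref{res0}) and (\ref{restau}) that remain for
$W^2=Q^2$.

\section{Spectral density of the twist-two operators}

Gluon operators, and diagrams with two quark loops, enter (\ref{fact}) only
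at ${\cal O}(\alpha_s^2)$. We thus need a single quark flavor, for which the
vector and axial densities coincide if $\gamma_5$ anticommutes. It is useful
to replace $f_n$ and $f_m$ by arbitrary polynomials $f$ and $g$, and to write
$\rho[f,g]=\langle f,g\rangle+\ab\,\rho^{(1)}[f,g]$. The correlator behind
$\rho^{(1)}$ is treated in \cite{mv}. We derive it here in a form from which
the diagonal elements follow for all $n$.

In $4-2\epsilon$ dimensions, $\rho^{(1)}$ consists of a symmetric kernel in
the arguments $z,z'$ of $f$ and $g$, and of terms local in $z$. Denoting the
kernel by $2R$, we have the identity
\begin{equation}\label{split}
\rho^{(1)}[f,g]=\rho^{(1)}[fg,1]
-2\int_{z<z'}\!dz\,dz'\,R(z,z')\,[f(z')-f(z)]\,[g(z')-g(z)] .
\end{equation}
The first term involves the conserved current and is known (\cite{bb};
Eq.~(2.9) of \cite{mv}):
\begin{equation}\label{zeroth}
\rho^{(1)}[f,1]=\left\langle f,\;5-\frac{\pi^2}3+y^2\right\rangle,\qquad
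y=\ln\frac z{\zb}.
\end{equation}
So only $z\ne z'$ remains to be calculated. For $z<z'$ let
\begin{equation}
\delta=z'-z,\quad \tau=\frac{z\zb'}{z'\zb},\quad
w_0=z\zb',\quad w=w_0\left(1+\frac1\delta\right),\quad
U=\frac{z\zb+z'\zb'}{\delta}\ln(1-\tau),
\end{equation}
and extend $w_0$, $w$ and $U$ symmetrically to $z>z'$. We abbreviate
$\ell(z)=\ln z\zb$ and $\ell_\mu=\ln(\mu^2/W^2)$.

\medskip\noindent{\bf Real emission.}
Let $z_1,z_2,z_3$ be the momentum fractions of quark, antiquark and gluon,
and $\langle ij\rangle$ their spinor products. Omitting the color matrix,
the amplitude for a gluon with the helicity of the quark is
\begin{equation}
\frac{2\sqrt2\,g_s}{\sqrt{z_3}}\left[
f(z_1+z_3)\,\frac{(z_1+z_3)\sqrt{z_2}}{\langle13\rangle}
-f(z_1)\,\frac{z_2\sqrt{z_1}}{\langle23\rangle}\right].
\end{equation}
For the other gluon helicity the numerators are $z_1\sqrt{z_2}$ and
$(z_2+z_3)\sqrt{z_1}$, and the spinor products are conjugated. Only the
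interference of the two terms is non-local. With $z=z_1$ and $z'=z_1+z_3$,
the helicity and color sum multiplies $f(z)g(z')$ by
\begin{equation}
-8g_s^2C_F\,\frac{\sqrt{z\zb'}\,(z\zb+z'\zb')}{\delta}\;
{\rm Re}\,\frac1{\langle13\rangle\langle23\rangle^*}.
\end{equation}

Choose complex coordinates $\chi_1,\chi_2$ for the transverse momenta such
that the squared mass of the three partons is
$|\chi|^2=|\chi_1|^2+|\chi_2|^2$, with
\begin{equation}
\langle13\rangle=\sqrt{z'}\,\chi_1,\qquad
\langle23\rangle=\sqrt{\zb}\,\left(\sqrt\tau\chi_1+\sqrt{1-\tau}\,\chi_2\right).
\end{equation}
Including the normalization in (\ref{rho}) and both chiralities, the measure
is $(2\pi)^2(16\pi^3)^{-2}dz\,dz'\,d^4\chi\,\delta(W^2-|\chi|^2)$. The
$\chi$ integral does not depend on $W^2$, so the delta function may be
replaced by $e^{-|\chi|^2}$. Integrating first over $\chi_2$, we find
\begin{equation}
\int\frac{d^4\chi\;e^{-|\chi|^2}}
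{\chi_1(\sqrt\tau\chi_1+\sqrt{1-\tau}\chi_2)^*}
=\frac{\pi^2}{\sqrt\tau}\int_0^\infty\frac{dt}t
\left(e^{-t}-e^{-t/(1-\tau)}\right)=-\frac{\pi^2\ln(1-\tau)}{\sqrt\tau}.
\end{equation}
Collecting the factors gives $2\ab U$. Real emission thus contributes $U$
to $R$.

\medskip\noindent{\bf Virtual correction.}
In Feynman gauge, the diagrams with a gluon attached to the Wilson line are
scaleless. Gluon exchange between quark and antiquark gives the Feynman
parameter integral of the massless form factor, with $f$ inserted at
$z'=(1-s-t)z+t$. No derivatives of $f$ arise because $\hat n^2=0$. Up to
local terms, the real part of the correction replaces $f$ by
$f+2\ab\,{\cal K}f$, where
\begin{equation}\label{K}
({\cal K}f)(z)={\rm f.p.}\;e^{\epsilon\ell_\mu}\!\!\int_{s+t<1}
\frac{ds\,dt}{(st)^{\epsilon}}
\left[\frac1\epsilon-3-\frac{1-s-t}{st}\right][f(z')-f(z)] .
\end{equation}
Here $s,t>0$, and f.p.\ denotes the finite part left by the
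$\overline{\rm MS}$ counterterm.

Write $({\cal K}f)(z)=\int dz'\,k(z,z')[f(z')-f(z)]$. At fixed $z'>z$ one
has $t=(\delta+sz)/\zb$ and $0<s<\zb'$, and
\[
\frac{1-s-t}{st}=\frac{\zb'}{\delta\,s}-\frac{z'\zb}{\delta(\delta+sz)} .
\]
The $s$ integral is elementary. Its pole is $w/(z\zb\,\epsilon)$, the
one-loop evolution kernel, and its finite part is
\begin{equation}\label{k}
z\zb\,k(z,z')=w\,[\ell_\mu-\ell(z')]-w_0-U .
\end{equation}
The reflection $z\to\zb$, $z'\to\zb'$ shows that (\ref{k}) also holds for
$z'<z$. Adding the correction to the conjugate amplitude and the real
emission, we obtain
\begin{equation}\label{R}
R=w\,[2\ell_\mu-\ell(z)-\ell(z')]-2w_0-U .
\end{equation}

\medskip\noindent{\bf Diagonal elements.}
Define operators $V$ and $V_0$ like ${\cal K}$, with $z\zb k$ replaced by $w$
and $w_0$. They are diagonal in the $f_n$, with the familiar eigenvalues
$-\gamma_n/4$ and $1/\lambda_n-1/2$. By (\ref{k}), $R$ equals the symmetric
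part of $z\zb k$ plus $w[\ell_\mu-\ell(z)/2-\ell(z')/2]-w_0$. We insert this
in (\ref{split}) and use
\[
[f(z')-f(z)]^2=[f^2(z')-f^2(z)]-2f(z)[f(z')-f(z)] .
\]
The result is
\begin{eqnarray}
\rho^{(1)}[f,f]&=&\rho^{(1)}[f^2,1]+2\langle f,{\cal K}f\rangle
+2\langle(\ell_\mu-\ell)f,Vf\rangle-2\langle f,V_0f\rangle\nonumber\\
&&-\,\langle1,{\cal K}f^2\rangle+\langle\ell,Vf^2\rangle .\label{diag}
\end{eqnarray}
The two terms in the second line cancel, since the only non-symmetric term
in (\ref{k}) is $-w\ell(z')$.

For $f=f_n$ we need three averages,
$[A]_n\equiv\langle f_n,Af_n\rangle/\langle f_n,f_n\rangle$:
\begin{eqnarray}
{}[{\cal K}]_n&=&-\frac{\gamma_n}4\ell_\mu
+\frac{2S_1(n+1)-3}{\lambda_n}-2S_1^2-2S_2+4,\label{av1}\\
{}[\ell]_n&=&2\left[S_1(n)+S_1(n+1)-S_1(2n)-S_1(2n+1)\right],\label{av2}\\
{}[y^2]_n&=&\frac{\pi^2}3+4S_2-\frac{4(2n+1)}{\lambda_n}S_1 .\label{av3}
\end{eqnarray}
To get (\ref{av1}), note that ${\cal K}$ does not raise the degree of a
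polynomial. Hence $[{\cal K}]_n$ is (\ref{K}) with $f(z')-f(z)$ replaced by
$(1-s-t)^{n-1}-1$, a sum of Dirichlet integrals.

Eq.~(\ref{av2}) is the logarithmic derivative, at $b=1$, of the squared norm
of the monic orthogonal polynomial of degree $n-1$ for the weight
$(z\zb)^b$. That norm is
$\Gamma(n)\Gamma^2(n+b)\Gamma(n+2b)/[\Gamma(2n+2b-1)\Gamma(2n+2b)]$.

For (\ref{av3}), put $\xi=2z-1$, so that $f_n={\sf P}_n'(\xi)$ with the
Legendre polynomial ${\sf P}_n$. One has
$\int_{-1}^1d\xi\,{\sf P}_n{\sf P}_m\,y=4/|(n-m)(n+m+1)|$ for odd $n-m$, and
zero otherwise. Expanding in the ${\sf P}_m$ gives
\[
\left(n+\frac12\right)\int d\xi\,{\sf P}_n^2\,y^2=\frac{\pi^2}3+4S_2,\qquad
\int d\xi\,{\sf P}_n{\sf P}_n'\,y=2S_1 .
\]
By Legendre's equation,
$\int(1-\xi^2){\sf P}_n'^2y^2=\lambda_n\int{\sf P}_n^2y^2-4\int{\sf P}_n{\sf P}_n'y$,
which yields (\ref{av3}).

Inserting the averages in (\ref{diag}), we arrive at
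\begin{eqnarray}
\rho_{nn}&=&\frac{\lambda_n}{4(2n+1)}
\left[1+\ab\left(N_n-\gamma_n\ell_\mu\right)\right],\nonumber\\
N_n&=&14-4S_1^2-\frac{8S_1}{n+1}
+\frac1{\lambda_n}\left(\frac4{n+1}-8\right)+\frac{\gamma_n}2[\ell]_n .
\label{N}
\end{eqnarray}
The value $N_1=3$ is the factor $1+\alpha_s/\pi$ of $e^+e^-$ annihilation.
The value $N_2=-253/45$ also follows by integrating (\ref{R}) directly.

\section{Treatment of the sum over spins}

The ${\cal O}(\alpha_s)$ diagrams carry only the color factor $C_F$. They
are the same as in a theory with vanishing $\beta$-function, so conformal
symmetry applies. In the conformal scheme \cite{mueller,mmp}, each $O_n$ is
modified by total derivatives of lower operators, with coefficients of order
$\alpha_s$. This makes $\rho_{nm}$ diagonal, because primary operators of
different spin are orthogonal. It leaves (\ref{N}) unchanged at our order.

In this scheme the coefficient of spin $n$, relative to its tree level value
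at small $\omega=1/a$, is (Eq.~(3.19) of \cite{bjmm} for even $n$, and
Eq.~(2.18) of \cite{mmp} for odd $n$)
\begin{equation}\label{cope}
(1+\ab c_n)\left(\frac{2\mu^2}{Q^2+P^2}\right)^{\nu-n}(1+\omega)^{-\nu}\,
{}_2F_1\!\left(\nu,\nu+1;2\nu+2;\frac{2\omega}{1+\omega}\right),
\end{equation}
where $\nu=n+\ab\gamma_n/2$. The $c_n$ are the one-loop DIS coefficients of
$F_1$ for even $n$ and of $g_1$ for odd $n$ \cite{dis}:
\begin{equation}
c_n=2S_1^2-2S_2+3S_1-\frac{2S_1}{\lambda_n}+\frac3n+\frac2{n^2}-9
-\frac{1-(-1)^n}{\lambda_n}.
\end{equation}
The last two factors in (\ref{cope}) equal $a^\nu v_\nu/B_\nu$, with
$B_\nu=2^\nu\Gamma(\nu+1)\Gamma(\nu+2)/\Gamma(2\nu+2)$. Dropping $e_q^2$, we
have
\begin{equation}
C_n=\frac{2n+1}{\lambda_n}\,(1+\ab c_n)
\left(\frac{2\mu^2}{Q^2-P^2}\right)^{\nu-n}\frac{B_n}{B_\nu}\,v_\nu .
\end{equation}

Spin $n$ contributes $4C_n^2\rho_{nn}$ to $G_0$, and $(-1)^n$ times this to
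$G_\tau$. We expand in $\ab$, using
$\partial_n\ln B_n=\ln2+S_1(n)+S_1(n+1)-2S_1(2n+1)$. The scale $\mu$ drops
out, and
\begin{equation}\label{term}
4C_n^2\rho_{nn}=T_n+\ab\left[b_nT_n
+\left(\cL+\frac12\cD\right)(\gamma_nT_n)\right],\qquad
\cD=\partial_n+\ln\frac\kappa4 .
\end{equation}
Here
\begin{eqnarray}
b_n&=&2c_n+N_n-\gamma_n\left[\partial_n\ln B_n-\ln2+\frac1{2n+1}
-\frac{2n+1}{2\lambda_n}\right]-\frac12\partial_n\gamma_n\nonumber\\
&=&6S_1-4-4\zeta_2-\frac{3-2(-1)^n}{\lambda_n},\label{b}
\end{eqnarray}
where $\partial_n\gamma_n=8(\zeta_2-S_2)+4(2n+1)/\lambda_n^2$. For each
parity of $n$, the large-$n$ expansion of $b_n$ depends on $\lambda_n$
alone. This is the reciprocity known from conformal theories \cite{recip}.
It was not imposed, and it tests (\ref{N}).

To do the sums we use Legendre's relations, which hold for any degree $n$:
\begin{equation}\label{rec}
v_n=n(u_{n-1}-au_n)=(n+1)(au_n-u_{n+1}),\quad
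\frac{du_n}{dL}=\frac{v_n}2,\quad
\frac{dv_n}{dL}=\frac{\lambda_n\kappa}2u_n .
\end{equation}
They imply $v_{n-1}=av_n+n\kappa u_n$ and $v_{n+1}=av_n-(n+1)\kappa u_n$.
With $e_n=v_{n-1}v_n/(na)$ and $\theta=a^{-1}d/dL$, it follows that
\begin{equation}\label{tel}
T_n=e_n+e_{n+1},\qquad \theta T_n=ne_n-(n+1)e_{n+1}.
\end{equation}
From now on $\nu$ is a free parameter, and sums run over
$n=\nu,\nu+1,\dots$. The derivative in $\cD$ then becomes $\partial_\nu$ of
the sum, taken at $\nu=1$.

The starting values are $u_0=L/2$, $v_0=1$ and, at degree $n=0$,
\begin{equation}\label{dots}
\left(\partial_n+\frac12\ln\frac\kappa4\right)u_n=-\frac{I_c}2,\qquad
\left(\partial_n+\frac12\ln\frac\kappa4\right)v_n=-\frac{aL}2 .
\end{equation}
These solve the equations obtained by differentiating (\ref{rec}) in $n$.
Their values at $L=0$ follow from $v_n\simeq B_na^{-n}\simeq(n+1)au_n$.

\medskip\noindent{\bf Sums without alternating sign.}
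Eq.~(\ref{tel}) gives $(1+\theta)T_n/\lambda_n=e_n/n-e_{n+1}/(n+1)$ and
$2\theta\sum_{n>\nu}e_n=(\nu-\theta)e_\nu$. The sums therefore telescope,
the third one after a summation by parts:
\begin{eqnarray}
\sum T_n&=&\nu\,\theta^{-1}e_\nu,\qquad
\sum\frac{T_n}{\lambda_n}=\frac1\nu(1+\theta)^{-1}e_\nu,\nonumber\\
\sum S_1T_n&=&\left[\left(\nu S_1(\nu)-\frac12\right)\theta^{-1}
+\frac\nu2\,\theta^{-2}\right]e_\nu .\label{plus}
\end{eqnarray}
The inverses are fixed by the requirement that the sums vanish at $L=0$. At
$\nu=1$ we find
\begin{equation}\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\varphi&\varphi\,e_\nu&\cD\,\varphi\,e_\nu\\ \hline
1&1-\frac{\kappa L}{2a}&\frac{\kappa I_c}{2a}+\frac{\kappa L^2}4-aL-1\\
\theta^{-1}&aL-2&-aI_c-\frac{1+a^2}4L^2+aL+3\\
\theta^{-2}&\frac{L^2}2-2aL+4&(2a-L)I_c+\frac{1+a^2}4L^2-aL-7\\
(1+\theta)^{-1}&1-\frac{\kappa L^2}4&
\frac{\kappa LI_c}2-\frac{\kappa L^2}4-aL-1
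\end{array}
\end{equation}
The first row follows from (\ref{dots}). The others are verified by
applying $\theta$ or $1+\theta$ and using $\theta\cD=\cD\theta-1$. Inserting
(\ref{plus}) in (\ref{term}), with $S_1'(1)=\zeta_2-1$, the explicit
$\zeta_2$ terms cancel and
\begin{eqnarray}
G_0^{(1)}&=&\left(\cL+\frac12\cD\right)
\left[\frac4{\theta^2}-\frac2\theta-\frac4{1+\theta}\right]e_\nu\nonumber\\
&&+\left[\frac5{\theta^2}-\frac4\theta-\frac1{1+\theta}\right]e_1
+2\sum_{n\ge1}(-1)^n\frac{T_n}{\lambda_n}.\label{asm0}
\end{eqnarray}

\medskip\noindent{\bf Alternating sums.}
Let $\sum'$ include the sign $(-1)^{n-\nu}$, and put
$Y_\nu=\sum'u_{n-1}u_n$. From (\ref{rec}),
\begin{eqnarray*}
T_n/\lambda_n&=&u_{n-1}^2-u_{n+1}^2-2au_n(u_{n-1}-u_{n+1}),\\
e_n/n&=&u_{n-1}^2+u_n^2-(a+1/a)\,u_{n-1}u_n,\\
2a\,d(u_{n-1}u_n)/dL&=&u_{n-1}v_{n-1}+u_nv_n .
\end{eqnarray*}
Together with (\ref{tel}) this gives $\sum'T_n=e_\nu$,
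$dY_\nu/dL=u_{\nu-1}v_{\nu-1}/(2a)$, and
\begin{eqnarray}
{\sum}'\,T_n/\lambda_n&=&u_{\nu-1}^2-u_\nu^2+2au_{\nu-1}u_\nu-4aY_\nu,
\nonumber\\
{\sum}'\,S_1T_n&=&S_1(\nu-1)\,e_\nu+u_{\nu-1}^2-(a+1/a)\,Y_\nu,
\label{minus}\\
{\sum}'\,\gamma_nT_n&=&[8S_1(\nu-1)-6]\,e_\nu+4Z_\nu+8\kappa Y_\nu/a,
\nonumber
\end{eqnarray}
where $Z_\nu=v_{\nu-1}^2/\nu^2-\kappa u_{\nu-1}^2$. At $\nu=1$,
Eq.~(\ref{dots}) and one integration over $L$ yield
\begin{equation}
Y=\frac{I_t}4,\quad \cD Y=-\frac J4-\frac{L^3}{24},\quad
Z=1-\frac{\kappa L^2}4,\quad \cD Z=\frac{\kappa LI_c}2-aL-2 .
\end{equation}
In particular,
\begin{equation}\label{alt}
\sum_{n\ge1}(-1)^n\frac{T_n}{\lambda_n}=1+aI_t-\frac{1+a^2}4L^2 .
\end{equation}
Inserting (\ref{tab}) and (\ref{alt}) in (\ref{asm0}) gives (\ref{res0}).
Likewise (\ref{term}) and (\ref{b}) give, at $\nu=1$,
\begin{eqnarray}
G_\tau^{(1)}&=&-\left(\cL+\frac12\cD\right){\sum}'\gamma_nT_n\nonumber\\
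&&-{\sum}'\left(6S_1-4-4\zeta_2-\frac3{\lambda_n}\right)T_n
+2\sum\frac{T_n}{\lambda_n},
\end{eqnarray}
which with (\ref{minus}) and $S_1'(0)=\zeta_2$ is (\ref{restau}).

\medskip\noindent{\bf Longitudinal photons.}
Only even spins contribute to $M_{00}$, which is $\sqrt{1-\omega^2}$ times
the longitudinal Compton form factor. By Eq.~(3.20) of \cite{bjmm}, the
coefficient of that form factor is (\ref{cope}) with three changes. The
factor $1+\ab c_n$ becomes the DIS coefficient $4\ab/(n+1)$ of $F_L$. The
power of $1+\omega$ becomes $-\nu-1$, and the first parameter of ${}_2F_1$
becomes $\nu+1$. At lowest order this amounts to replacing $v_n$ by
$4\ab\sqrt\kappa\,u_n$ in the amplitude. Hence
\begin{equation}
G_{TL}^{(1)}=4\sqrt\kappa\sum_{n\;{\rm even}}\frac{2n+1}{\lambda_n}u_nv_n
=\frac4{\sqrt\kappa}\frac d{dL}\sum_{n\;{\rm even}}\frac{T_n}{\lambda_n}.
\end{equation}
By (\ref{tab}) and (\ref{alt}) the last sum is $1+aI_t/2-a^2L^2/4$, and
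(\ref{resL}) follows.

\section{Comparison with known limits and with the parton description}

\noindent{\bf Nearly equal virtualities.}
For $L\to0$, Eqs.~(\ref{born})--(\ref{restau}) give
$G_0\simeq-G_\tau\simeq(L^2/6)(1-3\ab)$. Only the axial current contributes
here. The correction is the square of the Bjorken sum rule factor $1-3\ab$
times the $e^+e^-$ factor $1+3\ab$, as it must be. At the next order
\begin{equation}
G_0^{(1)}+G_\tau^{(1)}=\frac{L^4}{60}
\left(\frac{16}3\cL-\frac{343}{45}\right)+\dots,
\end{equation}
which is the spin-two term $2T_2(\gamma_2\cL+2c_2+N_2)$. These expansions
test the summation.

\medskip\noindent{\bf The limit $P^2\ll Q^2$.}
With $l=\ln(W^2/Q^2)\simeq\ln(1-x)$, Eq.~(\ref{res0}) becomes
\begin{equation}\label{lim}
G_0^{(1)}\to\left(2l+\frac32\right)L^2-(10l+7+4\zeta_2)L+16l+14+8\zeta_2 .
\end{equation}
The terms with $L$ are predicted independently by the NLO parton description
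\cite{uw,grv}. Take Mellin moments at large $N$, remove an overall $1/N$,
and put $\Lambda=\ln N+\gamma_E$, so that $l$ corresponds to $-\Lambda$. In
our normalization the $\overline{\rm MS}$ ingredients are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
\mbox{photon-quark splitting function:}&1+\ab\,(2\Lambda^2+5-2\zeta_2),\\
\mbox{quark-quark splitting function:}&\ab\,(3-4\Lambda),\\
\mbox{quark density at the scale $P^2$:}&\Lambda-1,\\
\mbox{quark coefficient function:}&1+\ab\,(2\Lambda^2+3\Lambda-9-2\zeta_2).
\end{array}
\]
At order $\ab$ the coefficient of $L^2$ must then be $(3-4\Lambda)/2$, and
that of $L$ must be
\[
(2\Lambda^2+5-2\zeta_2)+(3-4\Lambda)(\Lambda-1)
+(2\Lambda^2+3\Lambda-9-2\zeta_2)=10\Lambda-7-4\zeta_2 .
\]
Both agree with (\ref{lim}). This is a strong check, since neither the
photon splitting function nor the photon's quark density entered our
calculation. We have not compared the terms without $L$ with \cite{usu}.

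In the same limit $G_\tau\to-1+\ab(2l+4)$. No logarithm of $P^2$ appears, as
expected for a photon helicity flip, to which no twist-two quark operator of
the target contributes.

\medskip\noindent{\bf Intermediate $P^2/Q^2$.}
Write $G_0=G_0^{(0)}[1+\ab(A\,l+B)]$. The table compares the exact
dependence on $r$ with the leading power, i.e., with $L-2$ and (\ref{lim}).
\begin{center}
\begin{tabular}{c|ccc|ccc}
&\multicolumn{3}{c|}{all powers of $r$}&\multicolumn{3}{c}{leading power}\\
$r$&$G_0^{(0)}$&$A$&$B$&$G_0^{(0)}$&$A$&$B$\\ \hline
$0.01$&$2.70$&$4.56$&$-1.62$&$2.61$&$4.75$&$-1.37$\\
$0.1$&$0.81$&$1.33$&$-3.07$&$0.30$&$11.8$&$+12.7$\\
$0.5$&$0.079$&$0.13$&$-3.07$&$<0$&--&--\\
$\to1$&$L^2/6$&$0$&$-3$&$<0$&--&--
\end{tabular}
\end{center}
At $r=0.01$ the leading power is adequate. At $r=0.1$ it overestimates $A$
by a factor of nine and gives $B$ the wrong sign. Target mass corrections do
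not repair this. At the endpoint their integral terms vanish, and what
remains is the leading power result, at the Nachtmann variable, times an
algebraic factor (Eq.~(4.16) of \cite{ksuu}).

The full box, in contrast, receives a moderate correction. For $r=0.1$,
$W^2/Q^2=0.1$ and $\alpha_s=0.3$ it is about $-20\%$, and for $r\to1$ it is
$-\alpha_s/\pi$. Near the endpoint the transition between the two
descriptions thus takes place between $P^2/Q^2=0.01$ and $0.1$. Above it one
should use the box, with the logarithms of $W^2/Q^2$ summed by (\ref{LL}).

\section{Measuring the endpoint region in $e^+e^-$ reactions}

In double-tagged events the transverse cross section and the coefficient of
its $\cos2\phi$ modulation \cite{budnev} are
\begin{equation}
\sigma_{TT}=\frac{{\cal N}\,G_0}{2(Q^2-P^2)},\qquad
\tau_{TT}=\frac{{\cal N}\,G_\tau}{Q^2-P^2},
\end{equation}
while $G_{TL}$ generates a $\cos\phi$ modulation. The cross sections
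$\sigma_{LT}$, $\sigma_{TL}$ and $\sigma_{LL}$ complicate the interpretation
of the measured $F_{eff}$ \cite{stratmann}. They vanish at the endpoint
through ${\cal O}(\alpha_s)$, so $F_{eff}$ is determined there by $G_0$
alone. The PLUTO and L3 measurements have $r\simeq0.07$ and $0.03$
\cite{ksuu}, inside the transition region found above.

Some restrictions should be kept in mind. The factorization (\ref{fact})
holds also in the resonance region, but the perturbative density requires
$W\gg\Lambda_{QCD}$. For small $r$, spins up to $n\sim r^{-1/2}$ contribute,
and we expect the stronger condition $rW^2\gg\Lambda_{QCD}^2$. Existing data
do not meet it. For $r\to1$ the leading term is itself small, and it
dominates only if $W^2Q^2\ll(Q^2-P^2)^2$.

The resummation in (\ref{LL}) is leading logarithmic. Eqs.~(\ref{split}),
(\ref{zeroth}) and (\ref{R}) supply the density needed at the next order for
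the non-singlet part. The singlet part would also need the
${\cal O}(\alpha_s)$ gluon densities, which we have not computed. The
corrections in $W^2/Q^2$ involve operators of twist three and four, and an
analytic ${\cal O}(\alpha_s)$ result for all $x$ remains open.

\end{document}
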